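# A short proof of the classification of topologically slice odd three-strand pretzel knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. N. Miller proved that an odd three-strand pretzel knot with nontrivial Alexander polynomial is topologically slice if and only if it is ribbon. We give a short proof. One explicit cobordism to lens spaces estimates all the Casson–Gordon signatures of the double branched cover at once, and a page of arithmetic finishes the argument. The same estimate handles even three-strand pretzel knots of determinant greater than one.

## 1. Introduction

The pretzel knot $P(p,q,r)$ is *odd* if all three parameters are odd, and *even* if exactly one is even. Permuting the parameters does not change the knot. Negating them gives the mirror image, written $-P(p,q,r)$. A knot is *topologically slice* if it bounds a locally flat disc in $B^4$.

**Theorem 1** (Miller [M, Theorem 1.5]). *Let $K$ be an odd three-strand pretzel knot with nontrivial Alexander polynomial. The following are equivalent.*

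1. *$K$ is topologically slice.*
2. *$K$ is ribbon.*
3. *$K=\pm P(l,m,-m)$ or $K=\pm P(1,m,-m-4)$ for odd positive integers $l,m$.*

### Previous work

Greene and Jabuka [GJ] proved the smooth analogue using Donaldson's theorem and Heegaard Floer homology. To my knowledge, Miller's is the only earlier proof of Theorem 1. The later papers of Kim–Lee–Song [KLS] and Saurabh [S] treat Lecuona's exceptional even knots [L], and quote Miller for the rest of the topological classification.

Miller applies the Casson–Gordon obstruction to the double branched cover. (I refer to the arXiv version of her paper.) Her proof has seven cases, several with subcases, according to how the primes dividing the determinant relate to $p,q,r$. To compute the invariants she uses:

- Gilmer's cabling formula;
- the coloured signatures and surgery formula of Cimasoni–Florens;
- the splice formula of Degtyarev–Florens–Lecuona;
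- the signatures of torus links;
- a Reidemeister–Schreier calculation.

### What is new

We start from the same obstruction and use none of these five tools. The only value of a Casson–Gordon invariant that we quote is the one for surgery on the unknot. There are two simplifications.

* **One estimate covers every character** (Proposition 2). It is proved by counting Betti numbers, with no divisibility hypotheses. It contains a nullity term that cancels the one in the Casson–Gordon obstruction, so nullities need not be computed either.
* **The arithmetic is done once**, for a group of characters of prime-power order (Section 4). We never ask which primes divide $p$, $q$ or $r$, or whether the homology of the cover is cyclic.

Three devices come from Miller's computations: comparing $\chi$ with $2\chi$, normalising $\chi$ on the third meridian, and the expression for $D$ in Step 3 below. The Betti number count is in the spirit of Gilmer [G]. No result of [M] is used.

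Sections 2–4 prove Theorem 1 in full. Section 5 is a supplement on even knots.

## 2. Standard facts

### Casson–Gordon invariants

A *character* on a compact manifold $X$ is a homomorphism $\chi\colon H_1(X)\to\mathbb Q/\mathbb Z$. Write $H_*(X;\chi)$ for homology with coefficients in $\mathbb C$ twisted by $e^{2\pi i\chi}$.

A closed oriented 3-manifold $Y$ with a character has a nullity $\eta(Y,\chi)=\dim H_1(Y;\chi)$ and a Casson–Gordon signature $\sigma(Y,\chi)\in\mathbb Q$. See [CG1] or [FG, §2.2]; the latter uses the opposite sign. The signature is additive under disjoint union and changes sign with the orientation. For a compact oriented 4-manifold $V$ with a character $\chi$,

$$\sigma(\partial V,\chi)=\operatorname{sign}V-\operatorname{sign}_\chi V, \tag{1}$$

where $\operatorname{sign}_\chi V$ is the signature of the intersection form on $H_2(V;\chi)$.

For real $t$ with fractional part $\{t\}$, put $B(t)=\{t\}(1-\{t\})$. Then

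$$B(t)=|t|-t^2\qquad\text{for } |t|\le 1. \tag{2}$$

Let $L_e$ be the boundary of the disc bundle over $S^2$ of Euler number $e\ne0$, that is, $e$-surgery on the unknot. If $\chi$ takes the value $t\ne0$ on the circle fibre, then [CG1, Lemma 3.1] gives

$$\sigma(L_e,\chi)=\operatorname{sgn}e-2eB(t). \tag{3}$$

**Casson–Gordon obstruction** ([CG2]; in this form, [FG, Theorem 4.1] with $g=0$, $\mu=1$). *Let $Y$ be the double branched cover of a topologically slice knot. There is a group $M$ of characters on $Y$, with $|M|^2=|H_1(Y)|$, on which the linking form vanishes, and such that*

$$|\sigma(Y,\chi)|\le 1+\eta(Y,\chi) \tag{4}$$

*for every $\chi\in M$ of prime-power order.*

Here the linking form is used to identify characters with elements of $H_1(Y)$. The sources state the obstruction for smooth discs. It is standard that it also holds for locally flat discs, which have normal bundles [FQ, §9.3].

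### The double branched cover of a pretzel knot

Let $K=P(p,q,r)$ be a knot with nonzero parameters, also written $p_1,p_2,p_3$. Its double branched cover $Y$ is surgery on a 0-framed unknot and three of its meridians, framed $p_1,p_2,p_3$. Equivalently, $Y$ is obtained from $S^1\times S^2$ by $p_i$-framed surgery on three circles $S^1\times\{z_i\}$.

Let $h$ be the class of $S^1\times\{\mathrm{pt}\}$ and let $\mu_i$ be the meridian of the $i$th circle. These classes generate $H_1(Y)$, with relations

$$\mu_1+\mu_2+\mu_3=0,\qquad h+p_i\mu_i=0\quad(i=1,2,3).$$

Consider the quadratic form

$$Q(x)=px_1^2+qx_2^2+rx_3^2\qquad\text{on the plane }\Pi=\{x\in\mathbb Q^3: x_1+x_2+x_3=0\}.$$

Its determinant on $\Pi\cap\mathbb Z^3$ is $\delta=pq+qr+rp$. The number $|H_1(Y)|=\det K=|\delta|$ is odd.

The linking matrix $A$ of the surgery diagram satisfies

$$\xi^{T}A\xi=2x_0(x_1+x_2+x_3)+\sum_{i=1}^3p_ix_i^2,\qquad \xi=(x_0,x_1,x_2,x_3).$$

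Thus $A$ restricts to $Q$ on $0\oplus\Pi$. The orthogonal complement is a nondegenerate plane containing the isotropic vector $(1,0,0,0)$. Hence $\operatorname{sign}A=\operatorname{sign}Q$.

A character $\chi$ on $Y$ is determined by its values on the $\mu_i$. Say that $x\in\Pi$ *represents* $\chi$ if $x_i\equiv\chi(\mu_i)\pmod 1$ for each $i$. In that case the self-linking of $\chi$ is $\pm Q(x)$ modulo 1. Indeed, choose $x_0\equiv\chi(h)$ and put $\xi=(x_0,x)$. The linking form is $\pm A^{-1}$, so $\chi$ corresponds up to sign to the integer vector $A\xi$, and $(A\xi)^TA^{-1}(A\xi)=Q(x)$.

Finally, define

$$S(\chi)=\sum_{i=1}^3p_i\,B(\chi(\mu_i)).$$

## 3. One estimate for all characters

**Proposition 2.** *Every nontrivial character $\chi$ on $Y$ satisfies*

$$\bigl|\sigma(Y,\chi)+2S(\chi)-\operatorname{sign}Q\bigr|\le 1-\eta(Y,\chi).$$

*Proof.* Let $I=\{i:\chi(\mu_i)\neq0\}$ and $k=|I|$. The $\mu_i$ generate $H_1(Y)$ and sum to zero, so $k$ is 2 or 3. Choose $n\ge1$ with $n\chi(h)=0$.

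*The cobordism.* Let $R$ be a sphere with $n$ holes. The boundary of $R\times S^2$ consists of $n$ copies of $S^1\times S^2$. To each copy attach the three 2-handles that turn it into $Y$. This gives a 4-manifold $W$ bounded by $n$ copies of $Y$.

When $n=1$, the intersection form of $W$ is $A$. The intersection form of $R\times S^2$ is zero for every $n$, so Novikov additivity gives $\operatorname{sign}W=n\operatorname{sign}Q$.

The surface $R\times\{z_i\}$, capped off by the cores of $n$ handles, is a sphere $F_i\subset W$ of self-intersection $np_i$. These three spheres are disjoint. Remove thin open tubular neighbourhoods of the $F_i$ with $i\in I$, and call the result $V$. Then

$$\partial V=nY\sqcup\bigsqcup_{i\in I}(-L_{np_i}),\qquad \operatorname{sign}V=n\operatorname{sign}Q-\sum_{i\in I}\operatorname{sgn}p_i .$$

Let $E$ be $S^2$ with small open discs around the points $z_i$, $i\in I$, removed. The manifold $V$ is obtained from $R\times E$ by attaching what remains of the handles:

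* for each $i\notin I$, $n$ whole 2-handles;
* for each $i\in I$, $n$ copies of $D^2\times U_i$ along $S^1\times U_i$, where $U_i$ is an annulus with core $\mu_i$.

Define a character on $R\times E$ by sending each boundary circle of $R$ to $\chi(h)$, and the circle around $z_i$ to $\chi(\mu_i)$. This is possible because $n\chi(h)=0$ and $\sum\chi(\mu_i)=0$. The character kills the attaching curves $h+p_i\mu_i$, so it extends over $V$. It restricts to $\chi$ on each copy of $Y$, and we also call it $\chi$.

Apply (1) and (3). The terms $\operatorname{sgn}p_i$ cancel, leaving

$$n\bigl(\sigma(Y,\chi)+2S(\chi)-\operatorname{sign}Q\bigr)=-\operatorname{sign}_\chi V. \tag{5}$$

*The Betti number count.* Write $b_j(X)=\dim H_j(X;\chi)$ and $b(X)=\sum_j b_j(X)$.

Since $R$ is homotopy equivalent to a wedge of $n-1$ circles, $b(R)\le n$. Since $E$ is homotopy equivalent to a wedge of $k-1$ circles and $\chi$ is nontrivial on it, $b_0(E)=0$ and $b(E)=k-2$. By the Künneth formula, $b(R\times E)\le n(k-2)$.

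For $i\in I$ we have $H_*(U_i;\chi)=0$, so attaching $D^2\times U_i$ does not change twisted homology. Each whole 2-handle raises $b$ by at most one. Therefore

$$b(V)\le n(k-2)+n(3-k)=n. \tag{6}$$

Now consider the exact sequence

$$H_3(V,\partial V;\chi)\to H_2(\partial V;\chi)\to H_2(V;\chi).$$

By Poincaré duality, the first space has dimension $b_1(V)$ and the second has dimension at least $n\eta(Y,\chi)$. The image of the second map lies in the radical of the intersection form. Hence

$$|\operatorname{sign}_\chi V|\le b_2(V)-\bigl(n\eta(Y,\chi)-b_1(V)\bigr)\le n-n\eta(Y,\chi).$$

Combine this with (5) and divide by $n$. ∎

**Corollary 3.** *Suppose $K$ is topologically slice. Then $|\delta|=D^2$ for an odd integer $D\geq1$. For each prime power $d$ dividing $D$ there is a group $G$ of characters, with $|G|=d$, such that*

$$Q(x)\in\mathbb Z\qquad\text{and}\qquad \bigl|S(\chi)-\tfrac12\operatorname{sign}Q\bigr|\le1$$

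*whenever $x$ represents a nontrivial $\chi\in G$.*

*Proof.* Put $D=|M|$ and let $G\le M$ be a subgroup of order $d$. The first condition holds because the linking form vanishes on $M$. By (4) and Proposition 2,

$$|2S(\chi)-\operatorname{sign}Q|\le(1+\eta(Y,\chi))+(1-\eta(Y,\chi))=2.\qquad∎$$

## 4. Proof of Theorem 1

The knot $K=P(p,q,r)$ bounds a standard surface made of two discs joined by three bands with $p$, $q$ and $r$ half-twists. When $K$ is odd, this is a Seifert surface of genus one. Its symmetrised Seifert form is, up to sign, $Q$ on $\Pi\cap\mathbb Z^3$. So $K$ has signature $\pm\operatorname{sign}Q$ and Alexander polynomial

$$\Delta_K(t)=1+\tfrac{\delta+1}{4}\,(t-2+t^{-1}).$$

Ribbon knots are topologically slice, so two implications remain.

### The listed knots are ribbon

This is well known; we include the argument. It suffices to find a band whose removal from the standard surface leaves an unknotted, untwisted annulus. One band move then turns $K$ into the two-component unlink.

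For $P(l,m,-m)$, remove the first band.

For $P(m,1,-m-4)$, take the simple closed curve on the surface that runs down the middle band twice and up each outer band once. Its standard projection has one crossing, so it is unknotted. Its surface framing is $\pm\frac12Q(1,-2,1)=0$. It is nonseparating, so the surface is an annular neighbourhood of this curve with one band attached.

### Topologically slice knots are on the list

Suppose that $K$ is topologically slice and $\Delta_K\ne1$. The signature of $K$ vanishes, so $\operatorname{sign}Q=0$ and $\delta=-D^2$. Since $\Delta_K\neq1$, we have $D>1$.

Let $d$ be the largest prime power dividing $D$. Then $d$ is odd, and $d=3$ only if $D=3$. Take $G$ as in Corollary 3, so that

$$|S(\chi)|\le1\qquad\text{for all }\chi\in G. \tag{7}$$

Call $x\in\Pi$ *short* if it represents an element of $G$ and $|x_i|\le\frac12$ for all $i$.

**Step 1: every short vector satisfies $Q(x)=0$.**

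Let $x$ be short, representing $\chi$. The integer vector $dx$ has coordinate sum zero and the $p_i$ are odd, so $Q(dx)=d^2Q(x)$ is even. Hence the integer $Q(x)$ is even.

By (2), $2B(t)-B(2t)=2t^2$ for $|t|\le\frac12$. Therefore

$$|2Q(x)|=|2S(\chi)-S(2\chi)|\le3,$$

which forces $Q(x)=0$.

**Step 2: choose a generator of $G$.**

Two of the parameters have the same sign. After permuting and mirroring, assume $p,q>0$.

A nontrivial $\chi\in G$ with $\chi(\mu_3)=0$ would have a short representative $x=(t,-t,0)$ with $Q(x)=(p+q)t^2>0$, contrary to Step 1. So evaluation on $\mu_3$ is injective on $G$. Since $|G|=d$, some $\chi\in G$ has

$$\bigl(\chi(\mu_1),\chi(\mu_2),\chi(\mu_3)\bigr)=\tfrac1d\,(a,\;d-1-a,\;1),\qquad 0\le a\le d-1.$$

Interchanging $p$ and $q$ if necessary, assume $a\le\frac{d-1}2$.

**Step 3: $a$ is $0$, $1$ or $\frac{d-1}{2}$.**

Suppose $a<\frac{d-1}2$. Then $\frac1d(a,-a-1,1)$ is short, so Step 1 gives

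$$r=-pa^2-q(a+1)^2. \tag{8}$$

Substituting in $D^2=-pq-r(p+q)$ gives $D=pa+q(a+1)$. By (2) and (8),

$$d\,S(\chi)=pa+q(a+1)+r=-pa(a-1)-qa(a+1).$$

Now (7) yields

$$pa(a-1)+qa(a+1)\le d\le D=pa+q(a+1).$$

This is false for $a\ge2$, which proves the claim.

**Step 4: identify the knot.**

If $a=0$, then (8) says $r=-q$, so $K$ is on the list.

If $a=1$, then $\frac1d(1,-2,1)$ represents $\chi$. If $a=\frac{d-1}2$, then $\frac1d(1,1,-2)$ represents $-2\chi$. We now drop the convention $p,q>0$. After permuting the parameters, we may assume that

$$y=\tfrac1d(1,1,-2)$$

represents some $\psi\in G$.

*Suppose $d\ge5$.* Then $y$ is short, so $p+q+4r=0$. With $t=\frac{d-1}{2d}$, formula (2) gives

$$S\bigl(\tfrac{d-1}2\,\psi\bigr)=(p+q)B(t)+rB(2t)=-r\bigl(4B(t)-B(2t)\bigr)=-r\,\frac{d-1}{d}.$$

By (7), $r=\pm1$. After mirroring, $r=1$ and $p+q=-4$. Thus $K=P(1,m,-m-4)$ with $m\ge-1$ odd. The value $m=-1$ would give $D=1$, so $m>0$ and $K$ is on the list.

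*Suppose $d=3$.* Then $D=3$ and $S(\psi)=\frac29(p+q+r)$. By (7), the odd number $p+q+r$ has absolute value at most 3. Hence

$$p^2+q^2+r^2=(p+q+r)^2+18\le27<1^2+3^2+5^2.$$

So two parameters have the same absolute value, which is 1 or 3. If they are opposite, $K$ is on the list. Otherwise, after permuting and mirroring, $p=q\in\{1,3\}$. Then $p(p+2r)=\delta=-9$ gives $P(1,1,-5)$ or $P(3,3,-3)$. Both are on the list.

This proves Theorem 1. ∎

## 5. Even pretzel knots

Miller also outlines a proof, in six further cases, that topologically slice even three-strand pretzel knots of determinant greater than one are ribbon [M, Theorem 1.6 and §5]. Section 3 gives a short complete proof.

**Theorem 4.** *Let $K=P(p,q,r)$ with $p,q$ odd, $r$ even and $\det K>1$. The following are equivalent.*

1. *$K$ is topologically slice.*
2. *$K$ is ribbon.*
3. *Either $p+q=0$ or, up to order and overall sign, $(p,q,r)$ is $(1,1,4)$ or $(3,-1,6)$.*

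*Proof.* If $p+q=0$, removing the third band as in Section 4 shows that $K$ is ribbon. The other two knots have a parameter $\pm1$, so they are two-bridge. They have determinant 9, and signature 0 by the formula below. Up to mirroring, the only such two-bridge knot is the stevedore knot $P(1,1,-5)$, which is ribbon.

Now suppose that $K$ is topologically slice and $p+q\neq0$. The Gordon–Litherland formula [GL], applied to the standard surface, says that $K$ has signature $\pm(\operatorname{sign}Q-p-q)$. After mirroring, we therefore have $p+q=\operatorname{sign}Q=2$. The determinant of a slice knot is a square, so $\delta=D^2$ with $D\geq3$ odd. We may write

$$p=1+u,\qquad q=1-u,\qquad r=\tfrac12(D^2+u^2-1),\qquad u\ge0\text{ even}. \tag{9}$$

Take $G$ of prime order $d$ as in Corollary 3, and a nontrivial $\chi\in G$. If $\chi(\mu_3)=0$, then $\chi$ has a representative $x=(t,-t,0)$ with $0<|t|\le\frac12$, and $Q(x)=2t^2$ is not an integer. So $\chi(\mu_3)\ne0$.

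Replace $\chi$ by the multiple with $\chi(\mu_3)=\frac{d-1}{2d}$, so that $B(\chi(\mu_3))\ge\frac29$. Since $0\le B\le\frac14$, Corollary 3 gives

$$2\ge S(\chi)\ge\frac{2r}{9}-\frac u4,\qquad\text{that is,}\qquad 4D^2+u(4u-9)\le76.$$

For even $u$ we have $u(4u-9)\ge-2$. Hence $D=3$ and $u\in\{0,2,4\}$. The resulting triples are $(1,1,4)$, $(3,-1,6)$ and $(5,-3,12)$.

It remains to exclude $(5,-3,12)$. Here $d=3$, and the relations in $H_1(Y)$ force $\chi(h)=\chi(\mu_1)=0$. So $S(\chi)=2$. Take $n=1$ in the proof of Proposition 2. Then $V$ contains the sphere $F_1$ of self-intersection 5, and $b(V)\le1$ by (6). Thus $\operatorname{sign}_\chi V=1$, and (5) gives $\sigma(Y,\chi)=-3$. But Proposition 2 implies $\eta(Y,\chi)\le1$, so this contradicts (4). ∎

**Remarks.**

(a) When parameters $\pm1$ are allowed, the stevedore knot must be added to the explicit list in [M, Theorem 1.6]. Its double branched cover is a lens space. The listed knots of determinant 9 are the $P(3,-3,r)$ with $r$ even, and the fundamental groups of their double branched covers surject onto the nonabelian $(3,3,2)$ triangle group.

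(b) Even knots of determinant one have no nontrivial characters on the double branched cover, and we do not reprove what is known about them. By (9) with $D=1$, the nontrivial ones of signature zero are Lecuona's knots $\pm P(a,-a-2,-\frac{(a+1)^2}2)$, with $a\ge3$ odd. Lecuona [L] and Miller [M] showed that most of these fail the Fox–Milnor condition. All of them do, by [KLS, Theorem 4.2] for $a\equiv3\pmod4$ and [S, Theorem 1.1] for $a\equiv1\pmod 4$.
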